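\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\loli}{\multimap}
\newcommand{\sub}{\mathrel{<:}}
\newcommand{\bang}{{!}}
\newcommand{\den}[1]{[\![#1]\!]}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Let}[2]{\mathit{let}\ #1=#2\ \mathit{in}\ }
\newcommand{\rw}{\rightsquigarrow}
\newcommand{\then}{\triangleright}
\newcommand{\get}{\mathsf{get}\,}
\newcommand{\putt}{\mathsf{put}\,}
\newcommand{\gen}{\mathit{gen}}
\newcommand{\out}{\mathit{out}}
\newcommand{\ret}{\mathit{ret}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\code}{\mathit{code}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\qbit}{\mathit{qbit}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\FinSet}{\mathbf{FinSet}}
\newcommand{\Prob}{\mathbf{Prob}}
\newcommand{\vN}{\mathbf{vN}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pt}{\mathrm{Pt}}

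\title{Complete concrete models for a computational call-by-value
linear lambda calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Selinger and Valiron used a term model to prove that their
call-by-value linear lambda calculus is complete for linear categories
for duplication. We determine exactly which models are complete: a
class of models is complete if and only if it separates one explicit
family of first-order programs. It follows that the equational theory
is decidable, that finite sets are complete, and that every commutative
model of the quantum lambda calculus becomes complete when it is given
a store of one qubit. From von Neumann algebras, we build a complete
model whose category of computations contains the superoperators as a
full monoidal subcategory. The von Neumann algebra model of Cho and
Westerbaan is itself incomplete. We show that its theory is obtained by
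adding a single axiom, commutativity.
\end{abstract}

\section{Introduction}

The semantics of higher-order quantum computation has been studied for
two decades. Selinger and Valiron~\cite{SV08} isolated the generic
call-by-value linear calculus that underlies their quantum lambda
calculus~\cite{SV06,SV09}. They proved that its axiomatic equivalence
is sound and complete for \emph{linear categories for duplication}, and
they asked for such a category whose computations include the category
$\Q$ of superoperators~\cite{Sel04}. Malherbe, Scott and
Selinger~\cite{MSS13} constructed one from presheaves, and Cho and
Westerbaan~\cite{CW16} constructed an adequate one from von Neumann
algebras. For a variant of the language, there are also quantitative
and game models~\cite{PSV14,CdV20}, which Clairambault and de Visme
proved fully abstract~\cite{CdV20}. Full abstraction compares a model
with an operational semantics, and does not provide axioms. To our
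knowledge, completeness for the axioms of~\cite{SV08} has only been
established for the syntax itself. Indeed, the models
of~\cite{MSS13,CW16} have commutative monads, so they validate
equations that the axioms do not prove.

In this paper, we characterize the complete models. Consider the
programs that call one operation $o$ several times, each time on an
initial value $x_0$ or on an earlier result:
\[
 \Let{x_1}{o\,x_{j_1}}\cdots\ \Let{x_n}{o\,x_{j_n}}{*}
 \qquad(0\le j_k<k).
\]
We prove that a class of models is complete at all types if and only if
it distinguishes these programs from each other
(Theorem~\ref{thm:criterion}).

The criterion involves no higher-order reasoning, and can be checked by
calculation. In this way we find that state monads on finite sets are
complete (Corollary~\ref{cor:set}), and that any commutative quantum
model is made complete by one qubit of store
(Theorem~\ref{thm:qubit}). We also obtain one concrete model that has
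both properties considered in~\cite{SV08}: it is complete, and it
contains $\Q$ as a full monoidal subcategory of its computations
(Theorem~\ref{thm:both}).

It remains to say which equations hold in a quantum model with no
store. We answer this for the model of Cho and Westerbaan: they are
exactly the consequences of the axioms of~\cite{SV08} and of the
commutation of independent computations (Theorem~\ref{thm:comm}). We
show by counterexamples that this statement extends neither to all
quantum models nor to a language with conditionals.

Our criterion is a call-by-value counterpart of Statman's 1-section
theorem~\cite{Sta82}, which reduces completeness for the simply-typed
lambda calculus to the type of binary trees; see also
Simpson~\cite{Sim95}. In that calculus, sets and finite sets are
complete by theorems of Friedman, Plotkin and
Statman~\cite{Fri75,Plo73,Sta82}. These theorems can be carried to
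Moggi's non-linear calculus~\cite{Mog91} by translating into
continuation-passing style~\cite{SF93}, but this only concerns
continuation monads. Our normal forms are those of
Filinski~\cite{Fil01}, and the terms $\gen$ and $\out$ of
Section~\ref{sec:complete} follow the reflection and reification of
normalization by evaluation. In the commutative case we use
algebraically independent weights. This idea comes from the first-order
completeness theorems of Hasegawa, Hofmann and Plotkin~\cite{HHP08} and
of Selinger~\cite{Sel12}, and we extend it to nested abstractions. A
related result for linear logic is de Carvalho's injectivity
theorem~\cite{dC16}.

We proceed as follows. Sections~\ref{sec:lang} and~\ref{sec:cat} recall
the language and its models, and introduce normal forms and stores.
Section~\ref{sec:complete} proves the criterion, and
Section~\ref{sec:quantum} applies it to quantum models.
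Section~\ref{sec:comm} treats the commutative theory.

\section{The language}\label{sec:lang}

\subsection{Types and terms}

The types and terms of~\cite{SV08} are
\begin{align*}
 A,B &::= \alpha \mid \top \mid A\otimes B \mid A\loli B \mid \bang A,\\
 M,N &::= x \mid {*} \mid \lambda x.M \mid MN \mid \pair{M,N} \mid
   \Let{\pair{x,y}}{M}N \mid \Let{*}{M}N,
\end{align*}
where $\alpha$ ranges over type constants. We treat term constants as
free variables of duplicable type. We write $\Let{x}{M}N$ for
$(\lambda x.N)M$, and $M;N$ for $\Let{*}{M}N$. \emph{Values} $V,W$ are
built from variables, $*$ and abstractions by pairing and $\mathit{let}$.

Subtyping is generated by the following clauses, where $m=0$ or
$n\ge1$, and where $A\sub A'$ and $B\sub B'$:
\begin{gather*}
 \bang^n\alpha\sub\bang^m\alpha,\qquad \bang^n\top\sub\bang^m\top,\\
 \bang^n(A\otimes B)\sub\bang^m(A'\otimes B'),\qquad
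 \bang^n(A'\loli B)\sub\bang^m(A\loli B').
\end{gather*}
A judgment is \emph{valid} if it is derivable from
Table~\ref{tab:typing}, in which $\bang\Delta$ is a context of
duplicable types. Deleting every $\bang$ from a derivation gives a
derivation with \emph{simple types}.

\begin{table}[t]
\small
\begin{gather*}
 \frac{A\sub B}{\bang\Delta,x:A\vdash x:B}\qquad
 \frac{\Delta,x:A\vdash M:B}{\Delta\vdash\lambda x.M:A\loli B}\qquad
 \frac{\bang\Delta,x:A\vdash M:B}
      {\bang\Delta\vdash\lambda x.M:\bang^{n+1}(A\loli B)}\\[1ex]
 \frac{\bang\Delta,\Gamma_1\vdash M:A\loli B\quad\bang\Delta,\Gamma_2\vdash N:A}
      {\bang\Delta,\Gamma_1,\Gamma_2\vdash MN:B}\qquad
 \frac{\bang\Delta,\Gamma_1\vdash M:\bang^nA\quad\bang\Delta,\Gamma_2\vdash N:\bang^nB}
      {\bang\Delta,\Gamma_1,\Gamma_2\vdash\pair{M,N}:\bang^n(A\otimes B)}\\[1ex]
 \frac{}{\bang\Delta\vdash{*}:\bang^n\top}\qquad
 \frac{\bang\Delta,\Gamma_1\vdash M:\top\quad\bang\Delta,\Gamma_2\vdash N:A}
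      {\bang\Delta,\Gamma_1,\Gamma_2\vdash\Let{*}{M}N:A}\\[1ex]
 \frac{\bang\Delta,\Gamma_1\vdash M:\bang^n(A\otimes B)\quad
       \bang\Delta,\Gamma_2,x:\bang^nA,y:\bang^nB\vdash N:C}
      {\bang\Delta,\Gamma_1,\Gamma_2\vdash\Let{\pair{x,y}}{M}N:C}
\end{gather*}
\caption{Typing rules}\label{tab:typing}
\end{table}

\subsection{Axiomatic equivalence}

\emph{Axiomatic equivalence} $\approx$ is the congruence on valid
judgments generated by the following equations. Here $\pi,\pi'$ stand
for $x$, $*$ or $\pair{x,y}$, and no variable may be captured.
\begin{gather*}
 \Let{x}{V}M\approx M[V/x],\qquad \Let{*}{*}M\approx M,\\
 \Let{\pair{x,y}}{\pair{V,W}}M\approx M[V/x,W/y],\\
 \lambda x.Vx\approx V,\qquad \Let{\pi}{N}\pi\approx N,\\
 \Let{\pi}{(\Let{\pi'}{M}N)}P\approx\Let{\pi'}{M}\Let{\pi}{N}P,\\
 \Let{\pi}{V}\Let{\pi'}{W}M\approx\Let{\pi'}{W}\Let{\pi}{V}M,\\
 \Let{x}{V}\lambda y.M\approx\lambda y.\Let{x}{V}M,\\
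 \Let{x}{M}\Let{y}{N}xy\approx MN,\qquad
 \Let{x}{M}\Let{y}{N}\pair{x,y}\approx\pair{M,N}.
\end{gather*}
In~\cite{SV08}, terms carry type annotations, and further axioms move
these annotations. Part~(b) below allows us to omit them.

\begin{proposition}[{\cite[Lemmas 3--5 and Theorem 1]{SV08}}]
\label{prop:sv}
\textup{(a)} If $\Delta\vdash M:A$ is valid, $\Delta'\sub\Delta$ and
$A\sub A'$, then $\Delta'\vdash M:A'$ is valid. Validity is preserved
by substituting well-typed values, and by adding unused duplicable
variables. Unused variables are always duplicable.
\textup{(b)} Any two valid annotations of the same judgment
$\Delta\vdash M:A$ are axiomatically equivalent.
\end{proposition}

An induction on derivations shows that unused variables can also be
deleted.

\subsection{Patterns and normal forms}

A \emph{pattern} is given by $p,q::=x\mid{*}\mid\pair{p,q}$, with
distinct variables. We put
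\begin{align*}
 \lambda{*}.M&=\lambda z.\Let{*}{z}M,\qquad\qquad
 \Let{p}{N}M=(\lambda p.M)N,\\
 \lambda\pair{p,q}.M&=\lambda z.\Let{\pair{x,y}}{z}\Let{p}{x}\Let{q}{y}M.
\end{align*}
Up to $\approx$, this agrees with the two primitive forms of
$\mathit{let}$.

The types $\bang^n\alpha$ and $\bang^n(A\loli B)$ are called
\emph{atomic}. The \emph{complete} patterns for a type are defined as
follows. For an atomic type, a complete pattern is a variable. For
$\bang^n\top$ it is $*$. For $\bang^n(A\otimes B)$ it is a pair of
complete patterns for $\bang^nA$ and $\bang^nB$. A complete pattern $p$
for $A$ determines a context of atomic types, written $p:A$, in which
$p$ is a value of type $A$. Its shape depends only on the simple type of
$A$.

\begin{lemma}\label{lem:rules}
Applying one of the following rules to a subterm of a valid judgment
gives a valid and equivalent judgment. In $(\beta)$, $V$ is a tuple of
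values with the shape of $p$. In the last four rules, $p$ and $q$ are
fresh complete patterns, and $f$ is a variable of function type.
\[
\begin{array}{lrcl}
 (\beta)&(\lambda p.M)V&\rw&M[V/p]\\
 (\mathit{assoc})\ &\Let{p}{(\Let{q}{M}N)}P&\rw&\Let{q}{M}\Let{p}{N}P\\
 (\mathit{pat})&\lambda x.M&\rw&\lambda p.M[p/x]\\
 (\eta)&f&\rw&\lambda p.\Let{q}{fp}q\\
 (\mathit{app})&MN&\rw&\Let{f}{M}\Let{p}{N}\Let{q}{fp}q\\
 (\mathit{pair})&\pair{M,N}&\rw&\Let{p}{M}\Let{q}{N}\pair{p,q}
\end{array}
\]
\end{lemma}

\begin{proof}
The rules $(\beta)$ and $(\mathit{pat})$ preserve validity by
Proposition~\ref{prop:sv}(a). In $(\eta)$, if $f$ is used at a
duplicable type, then it is declared duplicable, so the abstraction is
duplicable too. The other rules regroup the premises of a derivation.

By induction on patterns, the axioms give $(\beta)$, $(\mathit{assoc})$
and $\Let{p}{N}p\approx N$. Hence
\[
 \lambda x.M\approx\lambda x.\Let{x}{(\Let{p}{x}p)}M
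 \approx\lambda x.\Let{p}{x}M[p/x]\approx\lambda p.M[p/x].
\]
The last three rules follow from the axioms for $\lambda x.Vx$, $MN$ and
$\pair{M,N}$, using $(\mathit{pat})$ and $\Let{q}{N}q\approx N$. \qed
\end{proof}

\begin{definition}\rm
In a context of atomic types, \emph{normal values} $v$ and \emph{normal
computations} $m$ are the well-typed terms of the grammar
\[
 v::=x\mid{*}\mid\pair{v,v'}\mid\lambda p.m,\qquad
 m::=v\mid\Let{p}{fv}m,
\]
where all patterns are complete, $x$ has a type $\bang^n\alpha$, and $f$
is a variable of function type. We refer to $\Let{p}{fv}$ as a
\emph{call}. Normal forms are identified up to renaming of bound
variables.
\end{definition}

\begin{lemma}\label{lem:normal}
From a valid judgment in a context of atomic types, one can compute an
equivalent normal computation. An abstraction yields a normal value.
\end{lemma}

\begin{proof}
Whether a rule of Lemma~\ref{lem:rules} applies depends only on simple
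types, so we work with these. Let $p$ be complete for $A$. We make three
claims.
\begin{enumerate}
\item[(i)] If $v:A$ and $t$ are normal, then $t[v/p]$ rewrites to a
 normal form, which is a value if $t$ is.
\item[(ii)] If $m:A$ and $m'$ are normal, then $\Let{p}{m}m'$ rewrites
 to a normal computation.
\item[(iii)] The value $p$ rewrites to a normal value.
\end{enumerate}
Claim (ii) at $A$ follows from (i) at $A$ by $(\mathit{assoc})$ and
$(\beta)$. We prove (i) by induction on the size of $A$, and then on
$t$. The only case that is not immediate is $t=(\Let{q}{fu}m')$, where
$f$ occurs in $p$ and is replaced by $\lambda p'.m_0:A_1\loli A_2$. By
the inner induction, $u[v/p]$ and $m'[v/p]$ have normal forms $u_1$ and
$m_1$. Now $(\lambda p'.m_0)u_1\rw m_0[u_1/p']$, which has a normal form
$m_2$ by (i) at $A_1$. Then $\Let{q}{m_2}m_1$ has a normal form by (ii)
at $A_2$. Claim (iii) follows from $(\eta)$ by induction on $A$.

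Given a term, first use $(\mathit{pat})$ to make all its binders
complete patterns. Then argue by induction on the term. Variables and
$*$ are covered by (iii), and abstractions by the induction hypothesis.
For $MN$ and $\pair{M,N}$, normalize $M$ and $N$, apply $(\mathit{app})$
or $(\mathit{pair})$, and use (iii) and (ii). \qed
\end{proof}

The \emph{closure} of $x_1:A_1,\ldots,x_n:A_n\vdash M:B$ is the closed
value $\bar M=\lambda p.M$, where
$p=\pair{x_1,\pair{\ldots\pair{x_n,{*}}}}$. Since $M\approx\bar Mp$, a
congruence that contains $\approx$ relates $M$ to $N$ if and only if it
relates $\bar M$ to $\bar N$. By Lemma~\ref{lem:normal}, it therefore
suffices to compare closed normal values.

\section{Linear categories for duplication}\label{sec:cat}

\subsection{Models}

A \emph{linear category for duplication}~\cite{SV08} is a symmetric
monoidal category $(\cC,\otimes,\top)$ with an idempotent, strong
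monoidal, linear exponential comonad $L$, a strong monad $T$, and a
bifunctor $\loli$ with a natural isomorphism
\[
 \cC(W,Y\loli Z)\cong\cC(W\otimes Y,TZ).
\]
In particular, each $LY$ is a commutative comonoid. We write $\cC_T$ for
the Kleisli category. It is symmetric monoidal when $T$ is commutative,
and premonoidal in general~\cite{PR97}. The categories $\Set$ and
$\FinSet$, with $\otimes=\times$ and $L=T=\mathrm{Id}$, are examples.

A \emph{model} is a pair $(\cC,X)$ of such a category and an object $X$,
which interprets every type constant. The connective $\bang$ is
interpreted by $L$. A valid judgment $\Delta\vdash M:A$ has a denotation
$\den{M}:\den\Delta\to T\den A$, defined compositionally as in Moggi's
semantics, with the comonoids used to copy and discard duplicable
variables. By~\cite[Theorems 4 and 5]{SV08}, equality of denotations is
a congruence that contains $\approx$. We call it the \emph{theory} of
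the model. A model \emph{separates} two terms if their denotations
differ.

\begin{definition}\rm
A class of models is \emph{complete} if any two valid judgments
$\Delta\vdash M,N:A$ with $M\not\approx N$ are separated by one of its
members.
\end{definition}

\subsection{Adding a store}

Let $S$ be an object of $\cC$. The functor $-\otimes S:\cC\to\cC_T$ has
the right adjoint $S\loli-$. The resulting strong monad is the state
monad $T_SY=S\loli(Y\otimes S)$; see~\cite{PR97,MS14}. Its Kleisli
arrows $Y\to Z$ are the arrows $Y\otimes S\to Z\otimes S$ of $\cC_T$.
Since
\[
 \cC(W,(Y\otimes S)\loli(Z\otimes S))
 \cong\cC(W\otimes Y\otimes S,T(Z\otimes S))\cong\cC(W\otimes Y,T_SZ),
\]
it has Kleisli exponentials. No axiom relates $L$ to $T$. Hence,
replacing $T$ by $T_S$ gives another linear category for duplication,
which we denote by $\cC[S]$.

\section{Completeness}\label{sec:complete}

\subsection{Test programs}

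Fix a type constant $\iota$ and the context
$\Omega=(x_0:\bang\iota,\ o:\bang(\iota\loli\bang\iota))$. For a
sequence $j=(j_1,\ldots,j_n)$ with $0\le j_k<k$, the \emph{test program}
$\Omega\vdash P_j:\top$ is
\[
 P_j\ =\ \Let{x_1}{o\,x_{j_1}}\cdots\ \Let{x_n}{o\,x_{j_n}}{*}.
\]
These are all the normal computations of type $\top$ in the context
$\Omega$.

Test programs are easy to evaluate in a model $(\cC[S],X)$ for which the
counit $LX\to X$ is invertible. An arrow $O:X\otimes S\to X\otimes S$ of
$\cC_T$ determines an arrow $\top\to\den{\bang(\iota\loli\bang\iota)}$.
Substituting it for $o$ in $\den{P_j}$ gives an arrow
\[
 P_j(O):X\otimes S\to S
\]
of $\cC_T$. Its $k$th stage copies $x_{j_k}$ and applies $O$ to the copy
and the store, producing $x_k$ and a new store. Its last stage discards
$x_0,\ldots,x_n$. If $P_j(O)\ne P_{j'}(O)$ for some $O$, then the model
separates $P_j$ and $P_{j'}$.

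\begin{lemma}\label{lem:counter}
Let $j\ne j'$ have lengths at most $n$. Let $X=\{0,1\}$, and let $S$ be
$\N\times\{0,1\}$ or $\mathbb{Z}/(n+1)\times\{0,1\}$. Then
$P_j(O)\ne P_{j'}(O)$ for some function $O:X\times S\to X\times S$. In
particular, $P_j\not\approx P_{j'}$.
\end{lemma}

\begin{proof}
The store consists of a counter, initially $0$, and a flag. Let $O$
increment the counter. This suffices if the lengths differ. Otherwise,
choose $k$ with $j_k\ne j'_k$, and put $i=j_k$. Take $x_0=1$ if $i=0$,
and $x_0=0$ otherwise. Let $O$ return $1$ at the $i$th call and $0$ at
all others, and let it copy its argument to the flag at the $k$th call
only. The final flag is $1$ for $P_j$ and $0$ for $P_{j'}$. The last
claim follows by soundness. \qed
\end{proof}

\subsection{Reduction to test programs}

In this subsection, $\iota$ is the only type constant. We define, for
each type, a context that makes a term describe its own normal form by
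means of calls to $o$.

A \emph{script} $s$ is a finite sequence of instructions $\get x$ and
$\putt x$. We define $s\then M$ to be $M$ if $s$ is empty, and
\begin{align*}
 (\get x\cdot s)\then M&=\Let{x}{o\,x_0}(s\then M),\\
 (\putt x\cdot s)\then M&=\Let{z}{o\,x}(s\then M)\qquad\text{($z$ fresh)}.
\end{align*}
The variables bound here have type $\bang\iota$, so $z$ may be left
unused. By $(\mathit{assoc})$ and $(\beta)$,
\begin{equation}\label{eq:script}
 \Let{p}{(s\then M)}N\approx s\then\Let{p}{M}N,\qquad
 (s\then{*});N\approx s\then N.
\end{equation}
We write $\get p$ for the sequence of the $\get x$, with $x$ ranging
over the variables of $p$ from left to right.

Let $c:\bang\iota$ be a new variable. By induction on $A$, we define
valid judgments $\Omega,c:\bang\iota\vdash\gen_A:\bang A$ and
$\Omega,c:\bang\iota,y:A\vdash\out_A(y):\top$:
\[
\begin{array}{l@{\qquad}l}
 \gen_\iota=\get x\then x, & \out_\iota(y)=\putt y\then{*},\\
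 \gen_\top={*}, & \out_\top(y)=y,\\
 \gen_{A\otimes B}=\pair{\gen_A,\gen_B}, &
   \out_{A\otimes B}(y)=\Let{\pair{a,b}}{y}\out_A(a);\out_B(b),\\
 \gen_{A\loli B}=\get f\then\hat f, &
   \out_{A\loli B}(y)=\Let{x}{\gen_A}\ret_B(y\,x),\\
 \gen_{\bang A}=\gen_A, & \out_{\bang A}(y)=\out_A(y),
\end{array}
\]
where
\[
 \hat f=\lambda y.\,\putt f\then(\out_A(y);\gen_B),\qquad
 \ret_B(M)=\Let{z}{M}\putt c\then\out_B(z).
\]
Each linear variable is used once. All free variables of $\hat f$ are
duplicable, including its \emph{name} $f:\bang\iota$, so $\hat f$ has
type $\bang(A\loli B)$. The remaining typings use $\bang A\sub A$ and
$\bang A\sub\bang\bang A$. As untyped terms, $\gen_A$ and $\out_A$
depend only on the simple type of $A$.

The \emph{trace} of a normal form, with its bound variables taken
distinct, is the script defined by
\begin{gather*}
 \tr(x)=\putt x,\qquad \tr({*})=\text{empty},\qquad
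 \tr(\pair{v,v'})=\tr(v)\cdot\tr(v'),\\
 \tr(\lambda p.m)=\get p\cdot\tr^c(m),\qquad
 \tr^c(v)=\putt c\cdot\tr(v),\\
 \tr^c(\Let{p}{fv}m)=\putt f\cdot\tr(v)\cdot\get p\cdot\tr^c(m).
\end{gather*}
For a term $t$ in a context of atomic types, let $\hat t$ be obtained by
substituting $\hat f$ for each free variable $f$ of function type. By
Proposition~\ref{prop:sv}(a), $\hat t$ is valid in the context that
consists of $\Omega$, $c$, and the original variables, now all of type
$\bang\iota$.

\begin{lemma}\label{lem:trace}
For normal $v:A$ and $m:B$, we have
$\out_A(\hat v)\approx\tr(v)\then{*}$ and
$\ret_B(\hat m)\approx\tr^c(m)\then{*}$.
\end{lemma}

\begin{proof}
Let $p$ be complete for $A$. Induction on $A$, using $(\mathit{pair})$,
$(\beta)$ and~\eqref{eq:script}, gives
\begin{equation}\label{eq:gen}
 \Let{p}{\gen_A}M\approx\get p\then M[\hat p/p].
\end{equation}
We now argue by induction on the normal form. The cases of a variable,
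of $*$, of a pair, and of a computation that is a value follow from
$(\beta)$ and~\eqref{eq:script}.

Let $v=\lambda p.m:A\loli B$. Write $\hat v=\lambda p.m'$, so that
$m'[\hat p/p]=\hat m$. By $(\mathit{pat})$, $(\beta)$
and~\eqref{eq:gen},
\[
 \out_{A\loli B}(\hat v)\approx\Let{p}{\gen_A}\ret_B(m')
 \approx\get p\then\ret_B(\hat m),
\]
and the induction hypothesis applies.

Let $m=(\Let{p}{fv}m_1)$ with $f:\bang^n(A\loli C)$. By $(\beta)$,
$\hat f\hat v\approx\putt f\then(\out_A(\hat v);\gen_C)$. Then
$(\mathit{assoc})$, \eqref{eq:script} and~\eqref{eq:gen} give
\[
 \ret_B(\hat m)\approx
 \putt f\then\bigl(\out_A(\hat v);(\get p\then\ret_B(\hat m_1))\bigr).
\]
We conclude by the induction hypothesis and~\eqref{eq:script}. \qed
\end{proof}

\begin{lemma}\label{lem:reduce}
For each type $A$, there is an injective map $v\mapsto j(v)$ from the
closed normal values of type $A$ to sequences, such that
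\[
 \Omega\vdash\get c\then\Let{y}{v}\out_A(y)\ \approx\ P_{j(v)}:\top.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trace}, the left side is equivalent to
$(\get c\cdot\tr(v))\then{*}$. This is the test program $P_j$ with
$j_k=0$ if the $k$th instruction is a $\mathsf{get}$, and with $j_k=i$
if it is a $\mathsf{put}$ of the variable bound by the $i$th
instruction. The sequence $j$ determines the script up to renaming.

It remains to recover $v$ from its trace. We read the trace from left to
right, always knowing the simple type of the next subterm and of every
variable bound so far. A value of type $\iota$ is read from one
$\mathsf{put}$. A value of type $\top$ requires nothing, and a value of
tensor type is read as two values. A value of type $A\loli B$ begins
with one $\mathsf{get}$ for each variable of the complete pattern for
$A$, and continues with a computation of type $B$. A computation begins
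either with $\putt c$, and is then a value, or with $\putt f$ for some
$f\ne c$. In the second case it begins with a call to $f$, and the type
of $f$ gives the types of the argument and of the pattern. No step
involves a choice, so the trace determines $v$. \qed
\end{proof}

\subsection{The complete models}

\begin{theorem}\label{thm:criterion}
A class of models is complete if and only if any two distinct test
programs are separated by one of its members.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:counter}. Conversely,
assume that it holds, and that $M$ and $N$ have the same denotation in
every member of the class. Let $v,v'$ be normal forms of
$\bar M,\bar N$. Replacing all type constants by $\iota$ changes neither
these terms nor their denotations. The theory of a model is a congruence
containing $\approx$. So by Lemma~\ref{lem:reduce}, $P_{j(v)}$ and
$P_{j(v')}$ have the same denotation in every member. Hence
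$j(v)=j(v')$, and $v=v'$. By Proposition~\ref{prop:sv}(b),
$\bar M\approx\bar N$ at the original type, and so $M\approx N$. \qed
\end{proof}

\begin{corollary}\label{cor:set}
\textup{(a)} The single model $(\Set[\N],\{0,1\})$ is complete.
\textup{(b)} The class of the models $(\FinSet[S],\{0,1\})$ is complete.
\textup{(c)} Axiomatic equivalence is decidable.
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:counter}, since
$\N\cong\N\times\{0,1\}$. By Lemmas~\ref{lem:counter}
and~\ref{lem:reduce}, equivalent closed normal values are identical. So
(c) follows from Lemma~\ref{lem:normal}. \qed
\end{proof}

\begin{remark}
No finite set of tests can replace the test programs. Indeed, by (b),
any finite set of unprovable equations fails in a finite product of the
models $\FinSet[S]$. Such a product has finite hom-sets, so it
identifies two test programs.
\end{remark}

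\section{Complete models of the quantum lambda calculus}
\label{sec:quantum}

Recall that $\Q$ is the category of finite direct sums of matrix spaces
and trace non-increasing completely positive maps~\cite{Sel04}. The
following definition makes precise the requirements
of~\cite[Section~5]{SV08}, for a commutative monad.

\begin{definition}\rm
A \emph{quantum model} is a linear category for duplication $\cC$ with
$T$ commutative, together with a full and faithful strong symmetric
monoidal functor $E:\Q\to\cC_T$, such that the counit
$L(E\,\bit)\to E\,\bit$ is invertible.
\end{definition}

The presheaf model of~\cite{MSS13} is an example. So is the model
of~\cite{CW16}, which we denote by $\vN$, and about which we use the
following facts from that paper. The category $\vN$ is the opposite of
the category of von Neumann algebras and normal unital
$*$-homomorphisms, with the spatial tensor product. Its Kleisli category
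is the opposite of the category of normal completely positive subunital
maps, whose finite-dimensional part is equivalent to $\Q$. The comonad
is $L=\ell^\infty\circ\mathrm{nsp}$, where $\mathrm{nsp}\,Y$ is the set
of normal characters of $Y$. The functors $\ell^\infty$ and
$\mathrm{nsp}$ are strong monoidal, and
$\mathrm{nsp}\circ\ell^\infty\cong\mathrm{Id}$.

No quantum model is complete, because commutativity identifies
$P_{(0,0,1)}$ with $P_{(0,0,2)}$.

\subsection{One qubit of store}

\begin{theorem}\label{thm:qubit}
For every quantum model $\cC$, the model $(\cC[E\,\qbit],E\,\bit)$ is
complete.
\end{theorem}

\begin{proof}
Since $E$ is full and faithful, the comonoid structure of $E\,\bit$
comes from a comonoid $(d,e)$ on $\bit$ in $\Q$. For $a\in\{0,1\}$,
$d(a)$ is a subprobability distribution on $\{0,1\}^2$, and $e\le1$. The
two counit laws then force $d(a)$ to be concentrated on $(a,a)$ with
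mass one, and $e(a)=1$. So $d$ and $e$ are the usual copying and
discarding, and we can compute $P_j(O)$ in $\Q$.

An arrow $O:\bit\otimes\qbit\to\bit\otimes\qbit$ consists of four
completely positive maps $O_{ab}$ on $2\times2$ matrices, for input $a$
and output $b$, such that each $O_{a0}+O_{a1}$ is trace non-increasing.
On the input $x_0=0$, the arrow $P_j(O)$ acts on the store by
\[
 F_j(O)=\sum_{b_1,\ldots,b_n\in\{0,1\}}
 O_{b_{j_n}b_n}\circ\cdots\circ O_{b_{j_1}b_1},\qquad b_0=0.
\]
Regard the $O_{ab}$ as linear maps on the real $4$-dimensional space of
Hermitian matrices. The admissible $O$ include an open set of quadruples
of linear maps, namely those whose Choi matrices are positive definite
and small. Since $F_j$ is polynomial, two test programs that are not
separated satisfy $F_j(O)=F_{j'}(O)$ for \emph{all} quadruples $O$ of
real linear maps.

Choose a basis $e_1,\ldots,e_4$ and real numbers $s,t,u$. Let
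$H=\mathrm{diag}(s,t,u,0)$. Let $U$ map $e_1$ to $e_2$, let $W$ map
$e_2$ to $e_3$, and let both vanish on the other basis vectors. Put
\[
 O_{00}=H,\qquad O_{01}=U,\qquad O_{10}=H+W,\qquad O_{11}=0.
\]
The coefficient of $e_1$ in $F_j(O)e_1$ is $s^n$, which determines $n$.
A summand contributes to the coefficient of $e_3$ only if it contains
exactly one factor $U$, that is, only if exactly one $b_i$ is $1$. The
passage from $e_2$ to $e_3$ must then occur at a stage $k$ with $j_k=i$.
The coefficient of $e_3$ is therefore
\[
 \sum_{k\,:\,j_k>0}s^{\,j_k-1}\,t^{\,k-j_k-1}\,u^{\,n-k}.
\]
As a polynomial in $s,t,u$, this determines all pairs $(k,j_k)$ with
$j_k>0$, and hence $j$. Theorem~\ref{thm:criterion} now applies. \qed
\end{proof}

\subsection{A complete model that contains $\Q$}

In $\cC[E\,\qbit]$, first-order computations can act on the store, so
$\Q$ is no longer a full subcategory. We restore fullness by giving the
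store so much symmetry that closed computations cannot act on it.

Let $G$ be the group of permutations of $\N$. Let $\vN^G$ be the
category of objects of $\vN$ with a $G$-action, and equivariant arrows.
Let $g\in G$ act on $Y\otimes Z$, $LY$, $TY$ and $Y\loli Z$ by
$g\otimes g$, $Lg$, $Tg$ and $g^{-1}\loli g$. By naturality, all the
structure maps are equivariant, and the isomorphism that defines $\loli$
restricts to equivariant arrows. Thus $\vN^G$ is a linear category for
duplication, and the forgetful functor to $\vN$ preserves the structure.
Let $S=\ell^\infty(\N)$, with $G$ permuting the coordinates, and put
$\mathcal{R}=\vN^G[S]$.

\begin{theorem}\label{thm:both}
Give $\bit=\mathbb{C}^2$ the trivial action. The model
$(\mathcal{R},\bit)$ is complete, and the Kleisli category of
$\mathcal{R}$ contains $\Q$ as a full, central, monoidal subcategory.
\end{theorem}

\begin{proof}
The arrow that underlies a denotation in $(\mathcal{R},\bit)$ is the
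denotation in $(\vN[S],\bit)$. The functor $\ell^\infty$ is faithful and
strong monoidal, and preserves copying and discarding. Thus
$P_j(\ell^\infty O)=\ell^\infty(P_j(O))$ for the functions $O$ of
Lemma~\ref{lem:counter}, where we identify $\N\times\{0,1\}$ with $\N$.
So all test programs are separated, and completeness follows from
Theorem~\ref{thm:criterion}.

Now let $Y,Z$ carry the trivial action. A Kleisli arrow $Y\to Z$ of
$\mathcal{R}$ is an equivariant normal completely positive subunital map
$\varphi:Z\otimes S\to Y\otimes S$. Being normal, it is determined by
the maps
\[
 \varphi_{mn}:Z\to Y,\qquad
 \varphi_{mn}(z)=\varphi(z\otimes\delta_n)(m).
\]
They satisfy $\sum_n\varphi_{mn}(1)\le1$, and equivariance says that
$\varphi_{gm,gn}=\varphi_{mn}$. For fixed $m$, the infinitely many maps
$\varphi_{mn}$ with $n\ne m$ are therefore equal, and so they vanish.
The maps $\varphi_{mm}$ are all equal to one map $\psi$. Hence the
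Kleisli arrows are exactly the maps $\psi\otimes\mathrm{id}_S$. They are
central because they act trivially on $S$, and
$\psi\mapsto\psi\otimes\mathrm{id}_S$ preserves composition and tensor.
Restricting to finite-dimensional $Y,Z$ gives $\Q$. \qed
\end{proof}

\section{The commutative theory}\label{sec:comm}

Let $\approx_c$ be the congruence generated by $\approx$ and by
\[
 \Let{p}{M}\Let{q}{N}P\ \approx_c\ \Let{q}{N}\Let{p}{M}P,
\]
where no variable of $p$ is free in $N$, and no variable of $q$ is free
in $M$. This axiom holds in every model with a commutative monad. For
normal forms, we write $t\sim t'$ if $t'$ arises from $t$ by repeatedly
exchanging adjacent calls in this way, at any depth. Such an exchange
preserves validity and free variables, and $t\sim t'$ implies
$t\approx_ct'$.

\subsection{Points}

Let $DY$ be the set of finitely supported subprobability distributions
on a set $Y$. Let $\Prob$ be $\Set$ with $L=\mathrm{Id}$, $T=D$ and
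$Y\loli Z=(DZ)^Y$. We treat the two models $(\Prob,\N)$ and
$(\vN,\ell^\infty(\N))$ together, and write $(\cC,X)$ for either.

Put $\Pt\,Y=\cC(\top,Y)$. This is $Y$ in the first model, and
$\mathrm{nsp}\,Y$ in the second. In both, we can identify
\begin{gather*}
 \Pt\,X=\N,\qquad \Pt\,\top=1,\qquad \Pt\,LY=\Pt\,Y,\\
 \Pt(Y\otimes Z)=\Pt\,Y\times\Pt\,Z,\qquad \Pt(Y\loli Z)=\cC_T(Y,Z).
\end{gather*}
Composition and tensor in $\cC_T$ preserve subconvex combinations in
each argument.

\begin{lemma}\label{lem:points}
The map $D(\Pt\,Y)\to\cC_T(\top,Y)$ is injective. Every function
$\varphi:\Pt\,Y\to D(\Pt\,Z)$ is the restriction to points of an arrow
in $\cC_T(Y,Z)$.
\end{lemma}

\begin{proof}
This is clear for $\Prob$. In $\vN$, the kernel of a normal character
$\chi$ of $Y$ is an ultraweakly closed ideal. It is therefore
$(1-z_\chi)Y$ for a central projection $z_\chi$ with
$z_\chi Y=\mathbb{C}z_\chi$. Distinct characters give orthogonal
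projections, and $\chi'(z_\chi)$ is $1$ for $\chi'=\chi$ and $0$
otherwise. So the normal characters are linearly independent. The map
$b\mapsto\sum_\chi\varphi(\chi)(b)\,z_\chi$ from $Z$ to $Y$ is normal,
completely positive and subunital. Its composite with $\chi$ is
$\varphi(\chi)$. \qed
\end{proof}

\subsection{Completeness}

As before, we may assume that $\iota$ is the only type constant. Fix
$K\ge1$, and call $1,\ldots,K$ \emph{names}. Let $N_A$ be the finite set
of assignments of names to the variables of the complete pattern for
$A$. Define sets $C_A$ of \emph{codes} by
\begin{gather*}
 C_\iota=\N,\qquad C_\top=1,\qquad C_{A\otimes B}=C_A\times C_B,\qquad
 C_{\bang A}=C_A,\\
 C_{A\loli B}=(DC_B+\{\bot\})^{N_A}.
\end{gather*}
Each $C_A$ has at most the cardinality of the continuum, which is the
transcendence degree of $\mathbb{R}$. We can therefore choose real
numbers
\[
 0<\theta(A\loli B,n,c,l)\le1/|N_B|,
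\]
indexed by all function types $A\loli B$, names $n$, codes $c\in C_A$
and $l\in N_B$, that are algebraically independent over $\mathbb{Q}$.

By induction on $A$, we define maps $\code_A:\Pt\den A\to C_A$ and
$g_A:N_A\to\Pt\den A$. At $\iota$ they are the identity and the
inclusion. At $\top$ and $\otimes$ they act componentwise, and at
$\bang A$ they are the same as at $A$. For a point $h$ of
$\den{A\loli B}$ and $l\in N_A$, put
\[
 \code_{A\loli B}(h)(l)=
 \begin{cases}
  (\code_B)_*\mu&\text{if $h$ sends $g_A(l)$ to }\mu\in D(\Pt\den B),\\
  \bot&\text{otherwise},
 \end{cases}
\]
where $(\code_B)_*\mu$ is the image distribution. Using
Lemma~\ref{lem:points}, let $g_{A\loli B}(n)$ be an arrow that acts on
points by
\[
 a\ \longmapsto\
 \sum_{l\in N_B}\theta(A\loli B,n,\code_A(a),l)\cdot g_B(l).
\]

A normal form can be typed so that every call uses its function at the
declared type. Indeed, suppose that $f:\bang^n(A\loli B)$ is used at
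$A'\loli B'$ in $\Let{p}{fv}m$. Then $A'\sub A$ and $B\sub B'$. By
Proposition~\ref{prop:sv}(a), $v$ is also valid at $A$, and $m$ is also
valid under $p:B$, so we can proceed by induction. We compute
denotations with this typing.

If $\sigma$ assigns names to variables, let $\den t\sigma$ be the
denotation of $t$ at the points $g(\sigma x)$. For a value, this is a
point. The point $\den{\lambda p.m}\sigma$ sends $g_A(l)$ to
$\den m(\sigma,p\mapsto l)$. For
\[
 m=\Let{p_1}{f_1v_1}\cdots\ \Let{p_k}{f_kv_k}v_0,
\]
induction on $k$ shows that $\den m\sigma$ is a distribution on points,
with
\begin{equation}\label{eq:sum}
 \code_*(\den m\sigma)=\sum_\tau\Bigl(\prod_{i=1}^k
 \theta\bigl(F_i,\tau f_i,\code(\den{v_i}\tau),\tau p_i\bigr)\Bigr)
 \cdot\code(\den{v_0}\tau).
\end{equation}
Here $F_i$ is the type of $f_i$ without its leading $\bang$'s, and
$\tau$ ranges over the extensions of $\sigma$ to the variables of
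$p_1,\ldots,p_k$. By the \emph{code of $t$ at $\sigma$} we mean
$\code(\den t\sigma)$ for a value, and~\eqref{eq:sum} for a computation.

\begin{lemma}\label{lem:codes}
Let $\Gamma$ be a context of atomic types, and let $\sigma$ assign
distinct names to its variables. Let $t,t'$ be two normal values, or two
normal computations, of the same type, each valid in a subcontext of
$\Gamma$. Assume that $K$ is at least the number of variables of
$\Gamma$ plus the number of bound variables of $t$. If $t$ and $t'$ have
the same code at $\sigma$, then $t\sim t'$.
\end{lemma}

\begin{proof}
By induction on $t$. At type $\iota$, use the injectivity of $\sigma$.
The cases of $*$ and of pairs are immediate. For $\lambda p.m$ and
$\lambda p.m'$, choose $l$ so that $(\sigma,p\mapsto l)$ is injective.
The values of the two codes at $l$ are the codes of $m$ and $m'$, so the
induction hypothesis applies.

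Let $t=m$ be as above, and let $t'=m'$ have calls
$\Let{p'_i}{f'_iv'_i}$ and result $v'_0$. Choose an injective extension
$\tau$ of $\sigma$, and put $c=\code(\den{v_0}\tau)$. For each of $m$
and $m'$, the coefficient of $c$ in~\eqref{eq:sum} is a sum of monomials
in the $\theta$'s. By algebraic independence, the monomial that $\tau$
contributes for $m$ is also contributed for $m'$, by some extension
$\tau'$ with $\code(\den{v'_0}\tau')=c$. So $m'$ has $k$ calls, and
there is a permutation $\pi$ with
\[
 \bigl(F_i,\tau f_i,\code(\den{v_i}\tau),\tau p_i\bigr)=
 \bigl(F'_{\pi i},\tau'f'_{\pi i},\code(\den{v'_{\pi i}}\tau'),
 \tau'p'_{\pi i}\bigr)\qquad(1\le i\le k).
\]
Since $F_i=F'_{\pi i}$, the patterns $p_i$ and $p'_{\pi i}$ have the
same shape and types. Rename the bound variables of $m'$ so that they
coincide. Then $\tau'=\tau$, and injectivity gives $f'_{\pi i}=f_i$.
The induction hypothesis, for the context $\Gamma,p_1,\ldots,p_k$ and
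the assignment $\tau$, gives $v_i\sim v'_{\pi i}$ and $v_0\sim v'_0$.

Up to $\sim$, the computations $m$ and $m'$ thus have the same result
and the same calls, in two possibly different orders. In both orders,
each call comes after the calls that bind its free variables. So two
calls that appear in opposite orders are independent. Repeatedly
exchanging adjacent such calls turns one order into the other, and
$m\sim m'$. \qed
\end{proof}

\begin{theorem}\label{thm:comm}
The theories of $(\vN,\ell^\infty(\N))$ and of $(\Prob,\N)$ are both
equal to $\approx_c$. This theory is decidable.
\end{theorem}

\begin{proof}
Both monads are commutative, so both theories contain $\approx_c$.
Conversely, suppose that $\den M=\den N$, and let $v,v'$ be normal forms
of $\bar M,\bar N$. They denote the same point by
Lemma~\ref{lem:points}, and so they have the same code, for every $K$.
Lemma~\ref{lem:codes} gives $v\sim v'$, whence $M\approx_cN$. This also
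shows that $M\approx_cN$ if and only if $v\sim v'$. The latter is
decidable, because the classes of $\sim$ are finite. \qed
\end{proof}

\subsection{Two counterexamples}

By Theorem~\ref{thm:comm}, $\vN$ has the least theory that a quantum
model can have. Unlike Theorem~\ref{thm:qubit}, this result depends on
the choice of the quantum model.

\begin{proposition}
There is a quantum model whose theory is strictly larger than
$\approx_c$, for every choice of $X$.
\end{proposition}

\begin{proof}
Let $\cD$ be the category of presheaves on $\Q$ that send finite
coproducts to products. It is cocomplete and symmetric monoidal closed,
with unit $I$ and internal hom $[-,-]$. The Yoneda embedding of $\Q$
preserves tensor and finite coproducts~\cite{MSS13}. We use the standard
glueing construction~\cite{HS03}. Let $\cC$ have as objects the triples
$(Z,Y,e)$ of a set $Z$, an object $Y$ of $\cD$, and a function
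$e:Z\to\cD(I,Y)$. Arrows are compatible pairs, and the tensor is
componentwise.

The projection $\cC\to\Set$ is strong monoidal. It has a full and
faithful, strong monoidal left adjoint $Z\mapsto(Z,Z\cdot I,
\mathrm{inj})$. This adjunction gives a linear exponential comonad
$L$~\cite{Ben94}, which is idempotent and strong monoidal. The
projection $\pi:\cC\to\cD$ is strong monoidal, with right adjoint
$RY=(\cD(I,Y),Y,\mathrm{id})$. So $T=R\pi$ is commutative, $\cC_T$ is
equivalent to $\cD$, and $R[\pi A,\pi B]$ is a Kleisli exponential.
Representing $\bit$ by $(2,I+I,\mathrm{inj})$, we get a quantum model.

In the context $f:\top\loli\top$, the terms $(f{*};\lambda{*}.{*})$ and
$\lambda{*}.f{*}$ of type $\top\loli\top$ both denote the identity of
$[I,I]\cong I$. Their normal forms are not related by $\sim$. \qed
\end{proof}

Theorem~\ref{thm:comm} also depends on the language. Add the type
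$\bit=\top+\top$ and the conditional of the quantum lambda calculus. The
obstruction below is known from the theory of medial
groupoids~\cite{JK83}.

\begin{proposition}
In the language with conditionals, some equation holds in $\vN$ and in
$\Prob$, but fails for a commutative monad on $\Set$. So no axioms that
are sound for all such monads are complete for $\vN$.
\end{proposition}

\begin{proof}
Let $f:\bang(\top\loli\bit)$, and write $M\cdot N$ for
$\mathit{if}\ f{*}\ \mathit{then}\ M\ \mathit{else}\ N$. For variables
of type $\bang\iota$, put
\[
 t(u,v)=\bigl((x_1\cdot(x_2\cdot u))\cdot x_3\bigr)\cdot
        \bigl(x_4\cdot((v\cdot x_5)\cdot x_6)\bigr).
\]
In $\vN$ and in $\Prob$, arrows out of a duplicable context are
determined by their values at points. A point for $f$ is a pair of
probabilities $(a,b)$, and both $u$ and $v$ are returned with weight
$a^2b^2$. So $t(u,v)$ and $t(v,u)$ have the same denotation.

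The monad of free algebras for the medial law
$(w\cdot x)\cdot(y\cdot z)=(w\cdot y)\cdot(x\cdot z)$ is commutative.
Interpret $f$ by its generating operation, and the variables by distinct
elements. In $t(u,v)$, the medial law applies only at the root, where it
exchanges $x_3$ and $x_4$ without changing the shape of the term. Hence
$t(u,v)\ne t(v,u)$ in this model. \qed
\end{proof}

\section{Conclusion}

We have characterized the complete classes of linear categories for
duplication by a first-order condition. The condition is met by finite
sets with state, by every quantum model with one qubit of store, and by
a model built from von Neumann algebras that contains $\Q$ fully.
Without a store, the von Neumann algebra model proves exactly the
commutative theory.

Two questions remain open. The calculation in Theorem~\ref{thm:qubit}
uses only three dimensions, so it also shows that $\Prob$ becomes
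complete with a store of three classical states. We do not know whether
two states suffice. We also have no axiomatization of the theory of
$\vN$ in the presence of conditionals.

\end{document}
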